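\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\Rank}{Rank}

\begin{document}

\title[Almost prime solutions by differencing on lattices]{Almost prime solutions to diophantine systems by differencing on lattices}
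\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a system of $r$ integral forms of degree $k\geq 2$ satisfying Birch's rank condition, and let $l_1,\ldots,l_m$ be pairwise independent integral linear forms. Magyar and Titichetrakun gave a lower bound of the expected order for the number of solutions of $\F(\x)=\vv$ in $[1,N]^n$ at which no $l_i(\x)$ has a prime factor below $N^\eps$. We give a short proof, with a larger value of $\eps$. One Weyl inequality, obtained by differencing inside a lattice, supplies both the level of distribution and the local estimates needed for Brun's sieve.
\end{abstract}

\maketitle

\section{Introduction.}

Birch \cite{Bi} showed that the integer solutions of a system of forms of large rank are counted by a product of local densities. The same holds for prime solutions, by Cook and Magyar \cite{CM} and Liu and Zhao \cite{LZ}, but under much stronger conditions on the rank. Magyar and Titichetrakun \cite{MT} found that for \emph{almost primes} Birch's condition is enough, even if any number of linear forms are to take almost prime values at once.

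Their proof has three parts. The first extends Birch's formula to each residue class modulo $D$. The second estimates the resulting local factors, using Hensel lifting, a separate bound at singular points, the reduction of the singular locus modulo $p$, and point counts over finite fields. The third evaluates two sums of Goldston--Pintz--Y{\i}ld{\i}r{\i}m weights by Fourier analysis and the zeta function.

Schindler and Sofos \cite{SS} gave another proof when $\vv=0$ and the linear forms are the coordinates. They extend Birch's theorem to lopsided boxes with smooth weights, uniformly in the coefficients, and apply the Rosser--Iwaniec sieve. For systems of larger rank their vector sieve gives a much better dependence on the number of coordinates than we obtain. Rydin Myerson \cite{RM} surveys both approaches, refines the second, and applies the first to systems of cubic forms. Divisibility conditions on the solutions of a single equation also occur in the work of Wang \cite{Wa} on friable solutions.

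The purpose of this note is to prove the main theorem of \cite{MT} from one exponential sum estimate and inclusion-exclusion. No equation is studied over a finite field, and the forms $\F$ are never translated or rescaled.

\medskip

Let $\F=(F_1,\ldots,F_r)$ be integral forms of degree $k\geq2$ in $n$ variables. Write $\Rank(\F)$ for the codimension of the set $V_\F^*\subseteq\C^n$ on which the Jacobian matrix of $\F$ has rank less than $r$. We assume throughout that
\begin{equation}\label{rank}
\Rank(\F)>r(r+1)(k-1)2^{k-1}.
\end{equation}
Let $\LL=(l_1,\ldots,l_m)$ be non-zero, pairwise linearly independent integral linear forms, and put $L=l_1\cdots l_m$. For a positive integer $N$ and $\vv\in\Z^r$ set $[N]=\{1,\ldots,N\}$ and
\[
\MM^\eps_{\F,\LL}(N):=|\{\x\in[N]^n;\ \F(\x)=\vv,\ p\nmid L(\x)\text{ for all primes }p<N^\eps\}|.
\]
As in the proof in \cite{MT}, the signs of the $l_i(\x)$ play no role.

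For square-free $D$ and $q\geq1$, let $\si(D,q)$ be $q^r$ times the density in $\Z^n$ of the periodic set
\[
\{\x;\ \F(\x)\equiv\vv\ (\mathrm{mod}\ q),\ D\mid L(\x)\}.
\]
The local factors, which depend on $\vv$, are
\[
\si_p:=\lim_{t\to\infty}\si(1,p^t),\qquad \si_p':=\lim_{t\to\infty}\si(p,p^t),\qquad
\si_p^*:=\frac{\si_p-\si_p'}{(1-1/p)^m}.
\]
Thus $\si_p^*$ is the normalized density of the $p$-adic solutions at which every $l_i$ is a unit. With $e(t)=e^{2\pi it}$, the singular integral is
\[
J(\uu):=\int_{\R^r}I(\ga)e(-\ga\cdot\uu)\,d\ga,\qquad I(\ga):=\int_{[0,1]^n}e(\ga\cdot\F(\x))\,d\x .
\]
Put $\Si^*(N,\vv):=J(N^{-k}\vv)\prod_p\si_p^*$. We shall see that all these expressions converge and that $J\geq0$.

\begin{thm}\label{main}
Let $\F$ and $\LL$ be as above, and let
\[
\eps=\big((8m+10)\,r(r+3)\,k(k-1)\big)^{-1}.
\]
There is $\delta=\delta(m,k,r)>0$ such that for all $N\geq N_0(\F,\LL)$ and all $\vv\in\Z^r$,
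\begin{equation}\label{lower}
\MM^\eps_{\F,\LL}(N)\geq N^{n-kr}(\log N)^{-m}\big(2\,\Si^*(N,\vv)-N^{-\delta}\big).
\end{equation}
In particular, whenever $\Si^*(N,\vv)\geq N^{-\delta}$,
\[
\MM^\eps_{\F,\LL}(N)\geq N^{n-kr}(\log N)^{-m}J(N^{-k}\vv)\prod_p\si_p^*.
\]
\end{thm}

The bound then holds for every smaller $\eps$, including the value
\[
\big(2^8m^{3/2}r^2(r+1)(r+2)k(k+1)\big)^{-1}
\]
of \cite[Theorem 1.1]{MT}. The additive error in \eqref{lower} is not displayed in that statement. It is present in the proof \cite[Lemma 2.2]{MT}, and, as in Birch's theorem, it cannot be omitted. For example, take $\F=x_1^2+\cdots+x_5^2$, $\LL=(x_1)$ and $\vv=1$. There is no solution in positive integers. Yet $J(N^{-2})>0$, and the non-singular solution $(1,0,0,0,0)$ makes every $\si_p^*$ positive.

\medskip

To state the estimate behind Theorem \ref{main}, let $\chi_D(\x)$ be the indicator function of the condition $D\mid L(\x)$. For $\al\in\R^r$ define
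\[
S_D(\al):=\sum_{\x\in[N]^n}\chi_D(\x)\,e(\al\cdot\F(\x)),\qquad
Q(\al):=\min_{q\geq1}\ \max\{q,\ N^k\|q\al\|\}.
\]
Here $q$ runs over integers, and $\|\cdot\|$ is the distance to the nearest integer point in the maximum norm. The sets $\{Q(\al)\leq Q\}$ are Birch's major arcs. Set
\[
\theta:=\frac{k}{2^{k-1}}\leq1,\qquad \nu:=\frac1{r(k-1)2^{k-1}}\leq\frac12 .
\]

\begin{thm}\label{weyl}
For all square-free $D\leq N$, all $\al\in\R^r$ and all $\tau>0$,
\begin{equation}\label{key}
|S_D(\al)|\ls_\tau N^{n+\tau}\,D^{\theta-1}\,Q(\al)^{-r-1-\nu}.
\end{equation}
\end{thm}

The point is that $\chi_D$ is a short signed sum of indicator functions of lattices. We carry out Weyl differencing inside such a lattice, of index $d$ say, and only afterwards forget that the shifts belong to it. This leads to Birch's original counting problem, at the cost of a factor $d^k$ in the $2^{k-1}$-th power of the normalized sum.

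Integrating \eqref{key} in the usual way gives the level of distribution. The loss $D^\theta$ is weighed against a saving $Q^{-\nu}$, so the factor $2^{k-1}$ cancels from the range of $D$.

\begin{prop}\label{level}
Let $0<\eta<\eta_0:=(r(r+3)k(k-1))^{-1}$ and $\delta':=\theta(\eta_0-\eta)/2$. Let $\RR_N(D)$ be the number of $\x\in[N]^n$ with $\F(\x)=\vv$ and $D\mid L(\x)$. Then, uniformly in $\vv$ and in square-free $D\leq N^\eta$,
\[
\RR_N(D)=N^{n-kr}J(N^{-k}\vv)\prod_{p\mid D}\si_p'\prod_{p\nmid D}\si_p+O_\eta(N^{n-kr-\delta'}D^{-1}).
\]
\end{prop}

Since $\theta\leq1$, the same estimate at rational $\al$ gives all that we need about the local factors.

\begin{prop}\label{local}
The limits $\si_p$ and $\si_p'$ exist, and uniformly in $p$ and $\vv$,
\[
\si_p=1+O(p^{-1-\nu/2}),\qquad \si_p'=\frac mp+O(p^{-1-\nu/2}).
\]
Consequently $\si_p^*=1+O(p^{-1-\nu/2})$.
\end{prop}

Both propositions need only \eqref{rank}, while the corresponding steps in the arXiv version of \cite{MT} use more. Proposition 1.2 there assumes twice the rank. The explicit level in Proposition 4.1 there is derived from the inequality $2^{1-k}\Rank(\F)-r(r+1)(k-1)\geq1$, although \eqref{rank} allows this difference to be as small as $2^{1-k}$. We do not need, and do not reprove, the weighted asymptotic formula \cite[Theorem 1.2]{MT}.

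\subsection{Outline and notation.}
In Section 2 we prove Theorem \ref{weyl}, and deduce Theorem \ref{main} from the two propositions. These are derived from Theorem \ref{weyl} in Sections 3 and 4.

What we add to known methods is Theorem \ref{weyl} and its use for both propositions. Lemma \ref{birch}, the pigeonhole step after it, and the passage from a Weyl inequality to complete sums and to an asymptotic formula are due to Davenport and Birch \cite{Da,Bi}. The sieve is Hooley's version \cite{Ho} of Brun's, as presented by Ford and Halberstam \cite{FH}. We write these arguments out. We quote only Davenport's shrinking lemma, two basic facts on the dimension of algebraic sets, and the classical theorems of Dirichlet and Mertens.

We write $|\cdot|$ for the maximum norm of a vector and for the size of a finite set, and $p$ is always a prime. The notations $f\ls g$ and $f=O(g)$ have the same meaning. Implied constants may depend on $\F$, $\LL$, $\eta$ and an arbitrarily small number $\tau>0$, but never on $N$, $D$ or $\vv$.

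\section{Proof of the main results.}

For $\h=(\h_1,\ldots,\h_{k-1})\in(\Z^n)^{k-1}$ let $\Psi(\h)$ be the integral $r\times n$ matrix with entries
\[
\Psi(\h)_{ij}=\partial_{\h_1}\cdots\partial_{\h_{k-1}}\frac{\partial F_i}{\partial x_j},
\]
where $\partial_{\h_s}$ is the directional derivative. It is linear in each $\h_s$. Differencing $\F(\x)$ with the shifts $\h_1,\ldots,\h_{k-1}$ gives $\Psi(\h)\x$ plus a term independent of $\x$. Also $\Psi(\x,\ldots,\x)$ is $(k-1)!$ times the Jacobian matrix at $\x$. We regard $\al$ as a row vector.

\begin{lemma}[Birch]\label{birch}
Let $T$ be the number of $\h$ with $|\h|<2N$ and $\|\al\Psi(\h)\|<1/(2N)$. Then
\[
T\ls N^{(k-1)n}\,Q(\al)^{-2^{k-1}(r+1+\nu)}.
\]
\end{lemma}

\begin{proof}
The shrinking lemma \cite[Lemma 12.6]{Da} says that if $M$ is a real symmetric $n\times n$ matrix, $P\geq2$, $0<\rho\leq1/P$ and $0<Z\leq1$, then
\begin{multline*}
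|\{\x\in\Z^n;\ |\x|<P,\ \|M\x\|<\rho\}|\\
\ls_n Z^{-n}\,|\{\x\in\Z^n;\ |\x|<ZP,\ \|M\x\|<Z\rho\}|.
\end{multline*}
Define $H$ by $H^{r(k-1)}=c\,Q(\al)$, where $0<c<1$ is a small constant depending on $\F$. Dirichlet's theorem gives $q\leq N^{r(k-1)}$ with $\|q\al\|\leq N^{1-k}$, so $Q(\al)\leq N^{r(k-1)}$ and $H\leq N$. As a function of any one $\h_s$, the vector $\al\Psi(\h)$ is given by a symmetric matrix. We shrink each $\h_s$ in turn, with $P=2N$ and $Z=H/(2N)$. This gives $T\ls(N/H)^{(k-1)n}\,T'$, where $T'$ counts the $\h$ with
\[
|\h|<H,\qquad \|\al\Psi(\h)\|<H^{k-1}(2N)^{-k}.
\]

Suppose that for one such $\h$ the matrix $\Psi(\h)$ has an invertible $r\times r$ submatrix $\Psi_0$. Its entries are $O(H^{k-1})$, so $q=|\det\Psi_0|$ satisfies $1\leq q\ls H^{r(k-1)}$. Multiplying $\al\Psi_0$ by the adjugate of $\Psi_0$ gives $\|q\al\|\ls H^{r(k-1)}N^{-k}$. Hence $Q(\al)\ls c\,Q(\al)$, which is false for small $c$.

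Thus every $\h$ counted by $T'$ lies in the cone $Y\subseteq\C^{(k-1)n}$ on which $\Psi$ has rank less than $r$. The diagonal $\h_1=\cdots=\h_{k-1}$ has codimension $(k-2)n$ and meets $Y$ in a copy of $V_\F^*$. Every component of $Y$ contains the origin, so the affine dimension theorem gives
\[
\dim Y\leq(k-2)n+\dim V_\F^*=(k-1)n-\Rank(\F).
\]
An algebraic set $Y$ has $O_Y((1+H)^{\dim Y})$ integer points of norm at most $H$, see \cite[Theorem 3.1]{Br}. As $H\geq c$, we obtain $T\ls N^{(k-1)n}H^{-\Rank(\F)}$. Finally the rank is an integer, so \eqref{rank} says that $\Rank(\F)\geq r(k-1)2^{k-1}(r+1+\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
By inclusion-exclusion,
\[
\chi_D(\x)=\prod_{p\mid D}\ \sum_{\emptyset\neq A\subseteq[m]}(-1)^{|A|+1}\,\mathbf 1_{\{p\,\mid\, l_i(\x)\text{ for all }i\in A\}}.
\]
On expanding we get at most $\prod_{p\mid D}2^m\ls D^{\tau/2}$ terms $\pm\mathbf 1_\Lambda$, where $\Lambda$ is a lattice with $D\Z^n\subseteq\Lambda\subseteq\Z^n$. The index $d$ of $\Lambda$ is divisible by every $p\mid D$, except possibly the finitely many primes modulo which some $l_i$ vanishes identically. Hence $D\ls d$. Since $\theta\leq1$, it suffices to prove that
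\begin{equation}\label{lattice}
S:=\sum_{\x\in\Lambda\cap[N]^n}e(\al\cdot\F(\x))\ls N^n(\log2N)^n\,d^{\theta-1}\,Q(\al)^{-r-1-\nu}.
\end{equation}

Put $X=N^n/d$. As $\Lambda$ has period $D\leq N$, a cube of side $2N$ contains $O(X)$ of its points. We difference $k-1$ times in the group $\Lambda$, using the Cauchy--Schwarz inequality, and obtain
\[
|S/X|^{2^{k-1}}\ls X^{-k}\sum_{\h\in\Lambda^{k-1},\ |\h|<N}\ \Big|\sum_{\x\in\Lambda\cap\mathcal B_\h}e(\al\Psi(\h)\x)\Big|,
\]
where each $\mathcal B_\h\subseteq[N]^n$ is a box. The function $\mathbf 1_\Lambda$ is the average of the $d$ characters $e(\xi\cdot\x)$ of $\Z^n/\Lambda$. Insert this in the inner sum, sum the geometric series, and then drop the condition $\h\in\Lambda^{k-1}$. The result is
\begin{equation}\label{diff}
|S/X|^{2^{k-1}}\ls\frac{d^k}{N^{kn}}\ \max_\xi\sum_{|\h|<N}\ \prod_{j=1}^n\min\big\{N,\ \|(\al\Psi(\h)+\xi)_j\|^{-1}\big\}.
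\end{equation}

Divide $(\R/\Z)^n$ into half-open cubes of side $1/(2N)$. Suppose that $(\h_1,\h_2,\ldots,\h_{k-1})$ and $(\h_1',\h_2,\ldots,\h_{k-1})$ place $\al\Psi(\h)+\xi$ in the same cube. Then, whatever $\xi$ is, the tuple $(\h_1-\h_1',\h_2,\ldots,\h_{k-1})$ is counted by $T$. So each cube receives at most $T$ tuples. The suprema of the product in \eqref{diff} over the cubes add up to $O((N\log2N)^n)$. By Lemma \ref{birch},
\[
|S/X|^{2^{k-1}}\ls d^k\,(\log2N)^n\,Q(\al)^{-2^{k-1}(r+1+\nu)},
\]
and \eqref{lattice} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that every $\si_p^*$ is positive, since otherwise \eqref{lower} is trivial. Then $g_p:=\si_p'/\si_p$ lies in $[0,1)$, and $g_p=m/p+O(p^{-1-\nu/2})$ by Proposition \ref{local}.

Let $z=N^\eps$. For a constant $\omega$, divide the primes below $z$ into the blocks
\[
\PP_0=\{p\leq\omega\},\qquad \PP_j=\{p>\omega;\ z^{2^{-j}}\leq p<z^{2^{1-j}}\}\quad(j\geq1),
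\]
and discard the empty ones. For $j\geq 1$ Mertens' theorem gives $\sum_{p\in\PP_j}1/p\leq\log2+O(1/\log\omega)$. As $\log 2<1$, we can fix $\omega=\omega(\F,\LL)$ so that
\begin{equation}\label{block}
\sum_{p\in\PP_j}g_p\leq-\sum_{p\in\PP_j}\log(1-g_p)\leq m\qquad(j\geq1).
\end{equation}

Take variables $y_p\in\{0,1\}$ for $p<z$, and put $t_j=\sum_{p\in\PP_j}y_p$ and $u_j=\prod_{p\in\PP_j}(1-y_p)$. For $j\geq1$ let
\[
b_j=4m+2j,\qquad U_j=\sum_{i=0}^{b_j}(-1)^i\binom{t_j}{i},\qquad E_j=\binom{t_j}{b_j+1}.
\]
Since $b_j$ is even, $U_j=\binom{t_j-1}{b_j}$ when $t_j\geq1$, while $U_j=1$ when $t_j=0$. Hence $0\leq u_j\leq U_j\leq u_j+E_j$. Replacing the factors $U_j$ by $u_j$ one at a time, we get the Brun--Hooley inequality
\begin{equation}\label{sieve}
\prod_{p<z}(1-y_p)\ \geq\ \Phi:=u_0\Big(\prod_{j\geq1}U_j-\sum_{j\geq1}E_j\prod_{i\geq1,\,i\neq j}U_i\Big).
\end{equation}

Now $\binom{t_j}{i}$ is the $i$-th elementary symmetric function of the $y_p$ with $p\in\PP_j$. So $\Phi$ expands as $\sum_D\lambda_D\prod_{p\mid D}y_p$, with $D$ square-free. No monomial occurs twice, because only the term containing $E_j$ uses more than $b_j$ primes of $\PP_j$. Thus $|\lambda_D|\leq1$. If $\lambda_D\neq0$ then, with $W=\prod_{p\leq\omega}p$ and $N$ large,
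\[
D\leq Wz\prod_{j\geq1}z^{b_j2^{1-j}}\leq Wz^{8m+9}\leq N^\eta,\qquad \eta:=(8m+\tfrac{19}{2})\,\eps<\eta_0.
\]
Put $y_p=\chi_p(\x)$ in \eqref{sieve} and sum over the solutions $\x\in[N]^n$ of $\F(\x)=\vv$. By Proposition \ref{level},
\begin{equation}\label{summed}
\frac{\MM^\eps_{\F,\LL}(N)}{N^{n-kr}}\geq J(N^{-k}\vv)\Big(\prod_p\si_p\Big)\sum_D\lambda_D\prod_{p\mid D}g_p-O(N^{-\delta'}\log N).
\end{equation}

The sum over $D$ is the expectation $\E\,\Phi$ when the $y_p$ are independent and $y_p=1$ with probability $g_p$. By \eqref{block} we have $\E\,U_j\geq\E\,u_j\geq e^{-m}$ and
\[
\E\,E_j\leq\frac{m^{b_j+1}}{(b_j+1)!}\leq e^{4m}\,4^{-b_j-1}\leq e^{-m}\,4^{-2j-1},
\]
where the last step uses $e^5<4^4$. The blocks are independent, so
\[
\E\,\Phi=\E\,u_0\prod_{j\geq1}\E\,U_j\cdot\Big(1-\sum_{j\geq1}\frac{\E\,E_j}{\E\,U_j}\Big)\geq\frac12\prod_{p<z}(1-g_p).
\]
Since $J\geq0$ and $\si_p(1-g_p)=(1-1/p)^m\si_p^*$, the main term in \eqref{summed} is at least
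\[
\frac12\,\Si^*(N,\vv)\prod_{p<z}\Big(1-\frac1p\Big)^m\prod_{p\geq z}\frac{\si_p}{\si_p^*}\ \geq\ \frac{\Si^*(N,\vv)}{4\,(2\eps\log N)^m}
\]
for large $N$, by Mertens' theorem and Proposition \ref{local}. As $\eps\leq1/16$, this proves \eqref{lower} with $\delta=\delta'/2$.
\end{proof}

\section{The local factors.}

For square-free $D$, $q\geq1$ and $\ba\in\Z^r$ define
\begin{align*}
G_D(\ba/q)&:=(qD)^{-n}\sum_{\x\in[qD]^n}\chi_D(\x)\,e(\ba\cdot\F(\x)/q),\\
B_D(q)&:=\sum_{\ba\ (\mathrm{mod}\ q),\ (\ba,q)=1}G_D(\ba/q)\,e(-\ba\cdot\vv/q).
\end{align*}

\begin{lemma}\label{gauss}
We have $|B_D(q)|\ls(qD)^\tau D^{\theta-1}q^{-1-\nu}$.
\end{lemma}

\begin{proof}
Take $N=qD$, so that $G_D(\ba/q)=N^{-n}S_D(\ba/q)$. If $(\ba,q)=1$ and $1\leq q'<q$, then $N^k\|q'\ba/q\|\geq N^k/q\geq q$. Hence $Q(\ba/q)\geq q$. Apply \eqref{key} to each of the at most $q^r$ values of $\ba$.
\end{proof}

By the orthogonality of the characters modulo $q_0$,
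\begin{equation}\label{orth}
\si(D,q_0)=\sum_{q\mid q_0}B_D(q).
\end{equation}

\begin{proof}[Proof of Proposition \ref{local}]
By \eqref{orth} and Lemma \ref{gauss} the limits exist, and
\[
\si_p=\sum_{t\geq0}B_1(p^t),\qquad \si_p'=\sum_{t\geq0}B_p(p^t).
\]
As $\theta\leq1$, the lemma with $\tau=\nu/4$ shows that the terms with $t\geq1$ contribute $O(p^{-1-\nu/2})$ to either series. Clearly $B_1(1)=1$. For all but finitely many $p$, the congruences $l_i(\x)\equiv0$ define $m$ distinct hyperplanes modulo $p$. The density of their union is $B_p(1)$, so $B_p(1)=m/p+O(p^{-2})$.
\end{proof}

Now take $q_0=\prod_{p\leq w}p^t$ in \eqref{orth}, with $w\geq D$ and $t\geq 1$. By the Chinese Remainder Theorem the left side is $\prod_{p\leq w}\si(\gcd(D,p),p^t)$. The series $\sum_qB_D(q)$ converges absolutely, so letting $t\to\infty$ and then $w\to\infty$ gives
\begin{equation}\label{euler}
\sum_{q\geq1}B_D(q)=\prod_{p\mid D}\si_p'\prod_{p\nmid D}\si_p.
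\end{equation}

\section{Appendix: The circle method.}

It remains to deduce Proposition \ref{level} from \eqref{key}, which we do as in \cite{Bi}. For all $\ba$, $q$, $D$ and $\ga\in\R^r$,
\begin{equation}\label{approx}
S_D(\ba/q+N^{-k}\ga)=N^nG_D(\ba/q)I(\ga)+O\big(N^{n-1}qD(1+|\ga|)\big).
\end{equation}
To see this, fill $(0,N]^n$ with half-open cubes of side $qD$ and integer vertices, leaving a remainder of volume $O(N^{n-1}qD)$. On the integer points of each cube $\chi_D(\x)e(\ba\cdot\F(\x)/q)$ has mean $G_D(\ba/q)$, while $e(\ga\cdot\F(\x/N))$ varies over the cube by $O(|\ga|qD/N)$.

\begin{lemma}\label{integral}
We have $|I(\ga)|\ls(1+|\ga|)^{-r-1-\nu+\tau}$. The function $J$ is bounded and non-negative.
\end{lemma}

\begin{proof}
We may assume $|\ga|\geq2$. Take $N=\lceil|\ga|^{r+3}\rceil$ and $\al=N^{-k}\ga$. If $1\leq q<|\ga|$ then $|q\al|<1/2$, so $N^k\|q\al\|\geq|\ga|$. Hence $Q(\al)\geq|\ga|$. Comparing \eqref{key} and \eqref{approx} with $D=q=1$, we get
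\[
|I(\ga)|\ls N^\tau|\ga|^{-r-1-\nu}+|\ga|/N.
\]
As $\tau$ is arbitrary, the first claim follows. Thus $I$ is integrable. It is the Fourier transform of the image under $\F$ of Lebesgue measure on $[0,1]^n$, so $J$ is the bounded continuous density of that measure.
\end{proof}

\begin{proof}[Proof of Proposition \ref{level}]
Let $N\geq 2$ and $Q_0=N^{1/(r+3)}$. We have
\[
\RR_N(D)=\int_{(\R/\Z)^r}S_D(\al)\,e(-\al\cdot\vv)\,d\al.
\]
For each $q$ the set where $\|q\al\|\leq QN^{-k}$ has measure at most $(2QN^{-k})^r$. So the set $\{Q(\al)\leq Q\}$ has measure $O(Q^{r+1}N^{-kr})$. Summing \eqref{key} over dyadic ranges of $Q(\al)$, we see that the minor arcs $\{Q(\al)>Q_0\}$ contribute
\begin{equation}\label{minor}
O(N^{n-kr+\tau}D^{\theta-1}Q_0^{-\nu}).
\end{equation}

The rest of the torus is the union of the boxes
\[
\al=\ba/q+N^{-k}\ga,\qquad q\leq Q_0,\quad(\ba,q)=1,\quad|\ga|\leq Q_0/q,
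\]
which are disjoint because $2Q_0^2<N^k$. On them the error in \eqref{approx} is $O(N^{n-1}DQ_0)$. Since $Q_0^{r+2}/N=1/Q_0$, they contribute
\[
N^{n-kr}\Big(\sum_{q\leq Q_0}B_D(q)\int_{|\ga|\leq Q_0/q}I(\ga)\,e(-\ga\cdot N^{-k}\vv)\,d\ga+O(D/Q_0)\Big).
\]
Extend the integrals to $\R^r$, and then the sum to all $q$. By Lemmas \ref{gauss} and \ref{integral}, the expression in parentheses changes by
\[
\ls D^{\theta-1+\tau}\Big(\sum_{q\leq Q_0}Q_0^{-1-\nu+\tau}+\sum_{q>Q_0}q^{-1-\nu+\tau}\Big)\ls(DQ_0)^\tau D^{\theta-1}Q_0^{-\nu}.
\]
As $DQ_0\leq N$, this is covered by \eqref{minor}. By \eqref{euler} we have arrived at the stated main term, with total error
\[
\ls N^{n-kr}D^{-1}\big(N^\tau D^\theta Q_0^{-\nu}+D^2Q_0^{-1}\big).
\]
Finally $Q_0^\nu=N^{\theta\eta_0}$, and $Q_0\geq N^{2\eta_0}$ because $rk(k-1)\geq2$. For $D\leq N^\eta$ and $\tau=\delta'$, both terms in the parentheses are therefore at most $N^{-\delta'}$.
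\end{proof}

\end{document}
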